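\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\x{\mathbf{x}}
\def\Cbf{\mathbf{C}}
\def\Nt{\tilde N}
\def\Vt{\tilde V}
\def\g{\tilde g}
\def\ut{\tilde u}
\def\vt{\tilde v}
\def\yt{\tilde y}
\def\ubft{\tilde{\mathbf{u}}}
\def\vbft{\tilde{\mathbf{v}}}
\def\Kbar{\overline{K}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\wind}{wind}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\title[The recurrence for cylindrical networks]{A short proof of the linear recurrence for cylindrical networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

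\begin{abstract}
Galashin and Pylyavskyy showed that signed counts of vertex-disjoint paths in a cylindrical network obey an explicit linear recurrence, and a shorter one if the network is planar. We derive both statements from one partial fraction expansion. Planarity is never used, so this also proves their conjecture that the shorter recurrence always holds.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Lindstr\"om-Gessel-Viennot theorem~\cite{GV,Lin} expresses a signed count of $r$-tuples of vertex-disjoint paths as an $r\times r$ determinant. Suppose that the underlying graph is periodic, and move the endpoints of the paths forward by $\ell$ periods. Galashin and Pylyavskyy~\cite[Theorem~2.3]{GP} proved that the resulting sequence eventually satisfies a linear recurrence. Its characteristic roots are the products of $r$ roots of a polynomial $Q_N(t)$ that enumerates disjoint cycles in the quotient graph $N$. In general they allow a root to be used several times in a product. For planar networks they showed that repetitions are not needed, and they conjectured the same for all networks~\cite[Conjecture~4.10]{GP}.

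The proof in~\cite{GP} starts from a rational generating function for single paths. The longer recurrence then comes from a theorem on termwise products of recurrent sequences. The shorter one takes three further steps:
\begin{itemize}
\item an induction by edge contraction, which shows that a planar network is \emph{local}, meaning that it can be cut into periods so that each edge stays in its period or enters the next one;
\item the construction of a transfer matrix for a local network, and the passage to its exterior power;
\item a splitting of each tuple of paths into three pieces, to handle endpoints lying in different periods.
\end{itemize}
Later work on the subject also goes through a transfer matrix. Hopkins and Zaimi~\cite{HZ} use its exterior powers for networks that are given as chains of copies of one planar network, with the endpoints at the two ends of the chain. Pylyavskyy~\cite{Pyl} cuts a planar cylindrical network along an arc to prove the positivity and real-rootedness conjectures~\cite[Conjectures~6.1--6.3]{GP}. We are not aware of another proof of the full theorem, or of an earlier proof of~\cite[Conjecture~4.10]{GP}.

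We keep the generating function and replace all of the remaining steps by two observations. First, if the edge weights are independent variables, then $Q_N(t)$ has simple roots, because it has degree at most one in each variable. Second, the residues of the generating function then have rank at most one, because they are multiples of adjugates of singular matrices. A matrix of rank one cannot contribute twice to a determinant, and this is why no root is repeated in a product. One argument thus covers planar and non-planar networks, with arbitrary endpoints.

The individual tools are classical. The generating function and its denominator are those of~\cite[Section~3]{GP}, where the weights are also taken to be variables; see also~\cite[Section~4.7]{EC1}. Studying the factors of a determinant through its linearity in each entry goes back to Frobenius (see~\cite{Sch}), and the simplicity of the nonzero eigenvalues of a generic matrix with prescribed zeros is familiar in control theory (see~\cite{HM}). Factoring the residues of a rational matrix is Gilbert's realization method~\cite{Gil}. Our formula~\eqref{eq:closed} has the shape of Widom's formula for banded block Toeplitz determinants~\cite{Wid}, which is proved in~\cite{KS} by means of rank one spectral projections. Alexandersson~\cite{Ale} pointed out that the scalar Widom formula yields a recurrence of the present kind.

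Section~\ref{sect:main} contains the definitions and the statements. The proof occupies Section~\ref{sect:single}, on single paths, and Section~\ref{sect:tuples}, on tuples. Apart from textbook algebra, it relies only on the Lindstr\"om-Gessel-Viennot theorem. Section~\ref{sect:applications} illustrates the result on a network that is not local.

\section{Main results}\label{sect:main}

We follow the notation of~\cite{GP}. Networks there are drawn in a strip and weighted in a field of characteristic zero. We need neither assumption, so let $K$ be any field.

\begin{definition}\label{dfn:network}
A \emph{cylindrical network} is a directed graph $\Nt$ with vertex set $\Vt$, edge weights in $K$, and a free action of $\Z$ by weight-preserving automorphisms, written $\vt\mapsto\vt+\ell\g$, such that:
\begin{enumerate}
\item the quotient graph $N=\Nt/\Z$ has finitely many vertices and edges;
\item whenever a path with at least one edge leads from $\vt$ to $\vt+\ell\g$, the integer $\ell$ is positive.
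\end{enumerate}
\end{definition}

The graph $N$ may have loops and parallel edges. All paths and cycles are directed, and a path may have no edges. The weight $\wt$ of a path, a cycle, or a family of these is the product of its edge weights.

A cycle in $N$ lifts to a path from some $\vt$ to $\vt+\ell\g$, and $\ell\geq1$ is called its \emph{winding number}. Let $\Cbf$ range over all sets of pairwise vertex-disjoint simple cycles in $N$, including the empty set. Write $|\Cbf|$ for the number of cycles in $\Cbf$ and $\wind(\Cbf)$ for the sum of their winding numbers. The number $d=\max_{\Cbf}\wind(\Cbf)$ does not depend on the weights. Define
\begin{equation}\label{eq:Q}
Q_N(t)=\sum_{\Cbf}(-1)^{|\Cbf|}\wt(\Cbf)\,t^{d-\wind(\Cbf)}=\prod_{k=1}^d(t-\gamma_k),
\end{equation}
with $\gamma_1,\dots,\gamma_d$ in the algebraic closure $\Kbar$.\footnote{Formula~(2.1) of~\cite{GP} has an extra overall factor $(-1)^d$, which does not affect the roots.} For $r\geq1$, let
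\[
Q_N^{[e_r]}(t)=\prod_{k_1<\dots<k_r}(t-\gamma_{k_1}\cdots\gamma_{k_r}),\qquad
Q_N^{[h_r]}(t)=\prod_{k_1\leq\dots\leq k_r}(t-\gamma_{k_1}\cdots\gamma_{k_r}),
\]
where the indices lie in $[d]=\{1,\dots,d\}$.

Let $\Nt(\ut,\vt)$ be the total weight of the paths from $\ut$ to $\vt$. (This sum is finite; see Section~\ref{sect:gf}.) We call the weights \emph{generic} if the edges $e$ of $N$ carry independent variables $\x=(x_e)$ and $K=\Q(\x)$. Our first result separates the two ends of a path.

\begin{theorem}\label{thm:single}
Let $\Nt$ be a cylindrical network with generic weights. There exist functions $\varphi_k,\psi_k:\Vt\to\Kbar$, for $k\in[d]$, such that for any $\ut,\vt\in\Vt$ and all sufficiently large $\ell$,
\[
\Nt(\ut,\vt+\ell\g)=\sum_{k=1}^d\varphi_k(\ut)\,\gamma_k^\ell\,\psi_k(\vt).
\]
\end{theorem}

An \emph{$r$-vertex} is a sequence of $r$ distinct vertices of $\Nt$. For $r$-vertices $\ubft=(\ut_1,\dots,\ut_r)$ and $\vbft=(\vt_1,\dots,\vt_r)$, let $\Nt(\ubft,\vbft)$ be the total weight of the $r$-tuples of pairwise vertex-disjoint paths whose $i$-th member goes from $\ut_i$ to $\vt_i$. For a permutation $\sigma\in\mathfrak S_r$, put $\sigma\vbft_\ell=(\vt_{\sigma(1)}+\ell\g,\dots,\vt_{\sigma(r)}+\ell\g)$.

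\begin{theorem}\label{thm:main}
Let $\ubft,\vbft$ be $r$-vertices in a cylindrical network $\Nt$ with arbitrary weights, and let
\[
f(\ell)=\sum_{\sigma\in\mathfrak S_r}\sgn(\sigma)\,\Nt(\ubft,\sigma\vbft_\ell).
\]
If $F(t)=\sum_s c_st^s$ is either $Q_N^{[e_r]}(t)$ or $Q_N^{[h_r]}(t)$, then
\begin{equation}\label{eq:rec}
\sum_s c_s\,f(\ell+s)=0\qquad\text{for all sufficiently large $\ell$.}
\end{equation}
\end{theorem}

The case $F=Q_N^{[h_r]}$ is part~(1) of~\cite[Theorem~2.3]{GP}. The case $F=Q_N^{[e_r]}$ is part~(2) when $\Nt$ is planar, and is~\cite[Conjecture~4.10]{GP} in general. Taking $r=1$ gives~\cite[Theorem~2.1]{GP}.

\section{A formula for single paths}\label{sect:single}

Throughout this section, the weights are generic.

\subsection{Background on the generating function}\label{sect:gf}
Choose any representatives $\yt_1,\dots,\yt_p$ of the orbits of vertices. Define $p\times p$ matrices $A(t)$ and $B(t)$ by
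\[
A(t)_{ij}=\sum_{\ell\in\Z}\Nt(\yt_i,\yt_j+\ell\g)\,t^\ell,\qquad
B(t)_{ij}=\sum_{\ell\in\Z}\ \sum_{\text{edges }\tilde e:\,\yt_i\to\yt_j+\ell\g}\wt(\tilde e)\,t^\ell.
\]
The entries of $B(t)$ are Laurent polynomials. To see that $A(t)$ makes sense, project a path from $\yt_i$ to $\yt_j+\ell\g$ to $N$, and erase simple cycles one at a time until no vertex is repeated. Each erasure deletes at most $p$ edges and lowers $\ell$ by at least $1$, and there are finitely many possibilities for what is left. So an upper bound on $\ell$ bounds the length of the path, and leaves only finitely many paths. Hence the entries of $A(t)$ are formal Laurent series over $\Z[\x]$.

Put $M(t)=\Id-B(t)$ and $D(t)=\det M(t)$. Sorting paths by their last edge gives $A(t)=\Id+A(t)B(t)$. Therefore
\begin{equation}\label{eq:A}
A(t)=M(t)^{-1}=\frac{\adj M(t)}{D(t)},
\end{equation}
where $\adj$ denotes the adjugate. The terms in the expansion of $\det(\Id-B(t))$ over permutations correspond to the sets $\Cbf$. A vertex not covered by $\Cbf$ contributes $1$, and a cycle with $m$ edges comes with the sign $(-1)^{m-1}(-1)^m=-1$. Comparing with~\eqref{eq:Q}, we get
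\begin{equation}\label{eq:D}
D(t)=\sum_{\Cbf}(-1)^{|\Cbf|}\wt(\Cbf)\,t^{\wind(\Cbf)}=\prod_{k=1}^d(1-\gamma_kt).
\end{equation}

\subsection{Simple poles and their residues}

\begin{proposition}\label{prop:simple}
The roots $\gamma_1,\dots,\gamma_d$ are nonzero and distinct.
\end{proposition}

\begin{proof}
The weights $\wt(\Cbf)$ are distinct squarefree monomials in $\x$. In particular, nothing cancels in~\eqref{eq:D}, so $D$ has degree $d$ in $t$ and no $\gamma_k$ is zero.

Suppose that $D$ has a multiple root. Since $\Q(\x)$ has characteristic zero, the square of the minimal polynomial of this root divides $D$. By Gauss's lemma, $D=P^2S$ with $P,S\in\Q[\x,t]$ and $\deg_tP>0$. As $D$ has degree at most $1$ in each $x_e$, we must have $P\in\Q[t]$. Setting $\x=0$ now gives $1=P(t)^2S(0,t)$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:single}]
By Proposition~\ref{prop:simple}, the partial fraction expansion of~\eqref{eq:A} reads
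\[
A(t)=L(t)+\sum_{k=1}^d\frac{R_k}{1-\gamma_kt},\qquad
R_k=\frac{\adj M(1/\gamma_k)}{\prod_{j\neq k}(1-\gamma_j/\gamma_k)},
\]
where $L(t)$ is a matrix of Laurent polynomials. The matrix $M(1/\gamma_k)$ is singular by~\eqref{eq:D}. If its kernel is a line, this line contains all columns of the adjugate. If the kernel is larger, the adjugate is zero. In both cases $R_k$ has rank at most one, so we can write $(R_k)_{ij}=a_{ki}b_{kj}$.

For $\ut=\yt_i+m\g$ and $\vt=\yt_j+n\g$, set
\[
\varphi_k(\ut)=a_{ki}\gamma_k^{-m},\qquad \psi_k(\vt)=b_{kj}\gamma_k^{n}.
\]
By shift invariance, $\Nt(\ut,\vt+\ell\g)$ is the coefficient of $t^{\ell+n-m}$ in $A(t)_{ij}$. For large $\ell$ there is no contribution from $L(t)$, and this coefficient equals
\[
\sum_{k=1}^da_{ki}b_{kj}\gamma_k^{\ell+n-m}=\sum_{k=1}^d\varphi_k(\ut)\,\gamma_k^\ell\,\psi_k(\vt).\qedhere
\]
\end{proof}

\section{The recurrence for tuples of paths}\label{sect:tuples}

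The Lindstr\"om-Gessel-Viennot theorem~\cite{GV,Lin} says that in a finite acyclic weighted directed graph, the signed total weight of the vertex-disjoint $r$-tuples of paths between two $r$-vertices is the determinant of the matrix of single path sums. The graph $\Nt$ is acyclic, and for each $\ell$ only finitely many paths are involved. So, in our notation,
\begin{equation}\label{eq:LGV}
f(\ell)=\det\bigl(\Nt(\ut_i,\vt_j+\ell\g)\bigr)_{i,j=1}^r.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume first that the weights are generic. By Theorem~\ref{thm:single}, for large $\ell$ the matrix in~\eqref{eq:LGV} is the product
\[
\bigl(\varphi_k(\ut_i)\bigr)_{i\in[r],\,k\in[d]}\cdot\operatorname{diag}(\gamma_1^\ell,\dots,\gamma_d^\ell)\cdot\bigl(\psi_k(\vt_j)\bigr)_{k\in[d],\,j\in[r]}.
\]
The Cauchy-Binet formula gives
\begin{equation}\label{eq:closed}
f(\ell)=\sum_{I\subseteq[d],\ |I|=r}\Phi_I\Psi_I\,\gamma_I^\ell,\qquad \gamma_I=\prod_{k\in I}\gamma_k,
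\end{equation}
where $\Phi_I$ and $\Psi_I$ are the $r\times r$ minors of the two outer factors indexed by $I$. (If $r>d$, the sum is empty.) Every $\gamma_I$ is a root of $F$, so for large $\ell$ we have
\[
\sum_sc_s\,f(\ell+s)=\sum_I\Phi_I\Psi_I\,\gamma_I^\ell\,F(\gamma_I)=0.
\]

It remains to specialize the weights. By the fundamental theorem on symmetric polynomials, each $c_s$ is an integer polynomial in the coefficients of $Q_N$, and this polynomial is the same for every choice of weights. Thus, for each large $\ell$, the relation~\eqref{eq:rec} just proved is an identity in $\Z[\x]$. The substitution $x_e\mapsto\wt(e)$ turns it into~\eqref{eq:rec} for any given weights.
\end{proof}

\section{Applications}\label{sect:applications}

We close with an illustration. Take $\Vt=\Z$, let $\g$ be the shift by $1$, and for each $k\in[d]$ draw all edges $n\to n+k$ with weight $w_k$. Then $N$ is a single vertex with $d$ loops, and
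\[
Q_N(t)=t^d-w_1t^{d-1}-\dots-w_d.
\]
For $d\geq2$ this network is not local, since some edges skip a whole period.

\begin{example}
Let $d=3$, $(w_1,w_2,w_3)=(a,b,c)$, and $\ubft=\vbft=(0,1)$. Listing the pairs of disjoint paths, we find
\[
f(0)=1,\quad f(1)=-b,\quad f(2)=b^2-ac,\quad f(3)=c^2+2abc-b^3.
\]
Here $Q_N^{[e_2]}(t)=t^3+bt^2+act-c^2$, and indeed
\[
f(3)+bf(2)+acf(1)-c^2f(0)=0.
\]
The recurrence that~\cite[Theorem~2.3]{GP} provides for this network has order~$6$.
\end{example}

\begin{example}
Let $w_k=(-1)^{k-1}e_k(z_1,\dots,z_d)$, where $e_k$ is the elementary symmetric polynomial. Then $Q_N(t)=\prod_k(t-z_k)$, and by~\eqref{eq:A}, $\Nt(0,n)$ is the complete homogeneous polynomial $h_n(z_1,\dots,z_d)$. Given partitions $\mu\subseteq\lambda$ with at most $r$ parts, take $\ut_i=\mu_i-i$ and $\vt_j=\lambda_j-j$. Then~\eqref{eq:LGV} is the Jacobi-Trudi determinant for the skew Schur polynomial
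\[
f(\ell)=s_{(\lambda_1+\ell,\dots,\lambda_r+\ell)/\mu}(z_1,\dots,z_d).
\]
By Theorem~\ref{thm:main}, this sequence eventually satisfies the recurrence with characteristic roots $z_{k_1}\cdots z_{k_r}$, where $k_1<\dots<k_r$. This recovers a known recurrence (see~\cite{Ale} and~\cite[Section~5.1]{GP}) from a network whose quotient has one vertex.
\end{example}

\end{document}
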